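\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,algorithm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{myclaim}{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathcal{I}}
\newcommand{\iik}{\textsc{IIK}}
\newcommand{\ik}{\textsc{IK}}
\newcommand{\gik}{\textsc{GIK}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Qq}{\mathcal{Q}}

\title{An EPTAS for the\\ Generalized Incremental Knapsack problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an incremental knapsack problem the capacity grows over time, and packed items are never removed. Faenza and Malinovi\'c gave a PTAS for time-invariant profits, and Aouad and Segev extended it to discounted profits. For the Generalized Incremental Knapsack problem (\gik), where profits depend arbitrarily on the item and its insertion time, the best known results are a $(\frac12-\eps)$-approximation and a quasi-polynomial time scheme. We give a deterministic $(1-\eps)$-approximation for \gik\ that runs in time $2^{O(\eps^{-1}\log^3(1/\eps))}$ times a fixed polynomial in the input size. We also show that, under the Exponential Time Hypothesis, the exponent is optimal up to logarithmic factors.
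\end{abstract}

\section{Introduction}

Incremental knapsack problems describe irreversible investments made out of a growing budget. We are given items $[n]$ with weights $w_i$, capacities $b_1\le\dots\le b_T$, and a profit $p_{it}\ge0$ that is earned if item $i$ is inserted at time $t$. The \emph{Generalized Incremental Knapsack} problem (\gik) is
\begin{equation}\label{eq:gik}
\begin{array}{ll}
\max & \sum_{t\in[T]}\ \sum_{i\in S_t\setminus S_{t-1}}p_{it}\\[1mm]
\text{s.t.} & w(S_t)\le b_t\quad\forall t\in[T],\\
& \emptyset=S_0\subseteq S_1\subseteq\dots\subseteq S_T\subseteq[n].
\end{array}
\end{equation}
The \emph{Time-Invariant Incremental Knapsack} problem (\iik) is the case $p_{it}=(T-t+1)p_i$. The \emph{Incremental Knapsack} problem (\ik) is the case $p_{it}=p_i\sum_{\tau\ge t}\Delta_\tau$, with discounts $\Delta_\tau\ge0$.

\medskip
\noindent\textbf{Previous work on incremental knapsack.}
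Bienstock, Sethuraman and Ye \cite{BSY} proved that \iik\ is strongly NP-hard, so none of the three problems has an FPTAS unless $\mathrm{P}=\mathrm{NP}$. Faenza and Malinovi\'c \cite{FM} gave a PTAS for \iik, whose running time contains a factor $T^{h(\eps)}$. Aouad and Segev \cite{AS} obtained a PTAS for \ik\ running in time $n^{\tilde O(1/\eps^3)}|\I|^{O(1)}$, where $|\I|$ is the input size. Faenza, Segev and Zhang \cite{FSZ} introduced \gik, and gave a polynomial-time $(\frac12-\eps)$-approximation and a quasi-polynomial time approximation scheme for it. To our knowledge, no polynomial-time guarantee better than $\frac12-\eps$ was known for \gik. Nor was an \emph{efficient} PTAS (EPTAS), that is, a scheme with running time $f(\eps)|\I|^{O(1)}$, known even for \iik.

\medskip
\noindent\textbf{Our contributions.}
We give an EPTAS for the most general of the three problems.

\begin{theorem}\label{thr:main}
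There is a deterministic algorithm that, given $\eps\in(0,\frac12]$ and an instance $\I$ of \gik, finds a solution of profit at least $(1-\eps)\opt$ in time
\[
2^{O(\eps^{-1}\log^3(1/\eps))}\cdot|\I|^{O(1)}.
\]
The hidden constants are absolute. In particular, \iik, \ik\ and \gik\ have an EPTAS.
\end{theorem}

The dependence on $\eps$ cannot be improved much.

\begin{theorem}\label{thr:lower}
Unless the Exponential Time Hypothesis (ETH) fails, no algorithm finds a $(1-\eps)$-approximation for \gik\ in time $2^{o(1/\eps)}\cdot|\I|^{O(1)}$.
\end{theorem}

Theorem \ref{thr:main} improves the main results of \cite{FM,AS,FSZ}. We do not close the gap of $\log^3(1/\eps)$ between the two exponents, and the lower bound is proved for \gik\ only, not for \ik\ or \iik. The two theorems are proved in Sections \ref{sec:eptas} and \ref{sec:lower}. Section \ref{sec:ext} gives extensions.

\medskip
\noindent\textbf{Related work on other knapsack problems.}
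Multiple knapsack has an EPTAS \cite{Jansen}, and under ETH it has no scheme with running time $2^{o(1/\eps)}|\I|^{O(1)}$ \cite{JLL}. Our results give the same picture for \gik. As shown in \cite{FSZ}, \gik\ can be viewed as a single-machine sequencing problem with non-increasing profit functions. A PTAS for a related problem, under a continuity assumption on these functions, is given in \cite{SPS}.

\medskip
\noindent\textbf{The basic techniques.}
Approximation schemes for knapsack usually enumerate a few important items and treat the others with a linear program. Two things go wrong for \gik. Capacities cannot be rounded, since a huge item may leave a tiny gap in which the rest of the solution lives. And one item may be useful at very distant times, so decisions made at different scales interact.

From \cite{FSZ} we take the split into large and small items, the use of an assignment LP for the small ones, and a dynamic program that minimizes weight for a given profit. In \cite{FSZ} the two kinds of items compete, which costs a factor $\frac12$ or quasi-polynomial time. We handle both in one dynamic program, as follows.

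\medskip
\noindent\textbf{An overview of the algorithm:}
\begin{enumerate}[(i)]
\item \emph{Creating slack} (Section \ref{sec:reduction}). We distribute an optimal solution over piles by list scheduling \cite{Graham}, and delete a few piles. Deleting items to gain slack is familiar from unsplittable flow, see e.g.\ \cite{Batra}. We measure item sizes against this slack, not against the capacity. A large item matters individually only until the slack far exceeds its weight. After that it \emph{expires}, and we can afford to pack it a second time, as a small item.
\item \emph{Short descriptions} (Sections \ref{sec:reduction} and \ref{sec:plans}). Time splits into phases, each involving $\tilde O(1/\eps)$ large items. Naming these items and the relevant times would take $\tilde O(1/\eps)\cdot\log(nT)$ bits. We need only $\tilde O(1/\eps)+O(\log|\I|)$. Items are replaced by colors, as in color coding \cite{AYZ}. Expiry times are rounded with a digital search tree \cite{CE}. The remaining times come from a monotone greedy procedure.
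\item \emph{Rounding} (Section \ref{sec:round}). Small items are assigned by a single LP for the whole horizon. We round it iteratively, in the style of \cite{BF,Bohus}, with an overflow that fits in the slack.
\item \emph{Optimizing} (Section \ref{sec:dp}). Up to a factor $1-\eps$, the value of this LP is a sum of terms that each depend on two consecutive phases. The proof uses the lattice structure of the dual, which is classical for assignment problems \cite{Shapley,Murota}. A dynamic program then chooses the phases.
\end{enumerate}

\noindent\textbf{Assumptions.}
Weights and capacities are integers, and $w_i\ge1$. (Rational data can be scaled, and items of weight zero can be inserted at their best time.) We assume that $1/\eps\ge7$ is an integer and prove the guarantee $1-6\eps$, which suffices. Let $\kappa$ be the least positive integer with $\eps2^\kappa\ge16\kappa+44$, and set
\[
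K=2^\kappa,\qquad L=4\kappa+8,\qquad m=4K\kappa,\qquad N=2m/\eps .
\]
Then $4L+12\le\eps K$ and $m=O(\eps^{-1}\log^2(1/\eps))$. Further notation is in Appendix \ref{app:notation}.

\section{An EPTAS for GIK}\label{sec:eptas}

\subsection{Reducing GIK to special instances and solutions}\label{sec:reduction}

Delaying an insertion preserves feasibility. So we may replace $p_{it}$ by $\bar p_{it}=\max_{t'\ge t}p_{it'}$. Put $q_{it}=\bar p_{it}-\bar p_{i,t+1}$, where $\bar p_{i,T+1}=0$. Resetting $q_{it}$ to $0$ whenever $w_i>b_t$ does not change the profit of any feasible solution. This gives the following.

\begin{observation}\label{obs:q}
We may assume that the objective is $\sum_{t}\sum_{i\in S_t}q_{it}$, where $q\ge0$ and $q_{it}=0$ whenever $w_i>b_t$.
\end{observation}

Write $q_i[t,t']=\sum_{\tau=t}^{t'}q_{i\tau}$ and $P=\max_iq_i[1,T]$. Then $P\le\opt\le nP$, and we assume $P>0$.

Consider a solution $S$, and let $t_i$ be the insertion time of $i\in S_T$. Consider also \emph{thresholds} $\theta_1\le\dots\le\theta_T\le b_T$, each equal to $0$ or to a power of two. We use the following terms.
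\begin{itemize}
\item An item $i\in S_T$ is \emph{small} if $w_i\le\theta_{t_i}$, and \emph{large} otherwise.
\item For a small item, $r_i=t_i$. For a large item, $r_i$ is the first time $t$ with $\theta_t\ge Kw_i$, or $T+1$ if there is none. Thus $r_i>t_i$ for large items. In both cases, $w_i\le\theta_{r_i}$ if $r_i\le T$.
\item The \emph{scale} of time $t$ is $0$ if $\theta_t=0$. Otherwise it is the power $\rho$ of $K^2$ with $\rho\le\theta_t<K^2\rho$. A \emph{phase} is a maximal interval of times having the same scale.
\end{itemize}

\begin{lemma}\label{lem:slack}
There are a solution $S$ of profit at least $(1-\eps)\opt$ and thresholds $\theta$ such that, for each time $t$ and each phase $[\tau,\tau']$:
\begin{enumerate}[(a)]
\item $w(S_t)+(2L+6)\theta_t\le b_t$;
\item the small items of $S_t$ weigh at most $2K\theta_t$ in total;
\item the large items with $r_i\le t$ weigh at most $2\theta_t$ in total;
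\item at most $m$ large items satisfy $t_i\le\tau'$ and $r_i>\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the items of an optimal solution $S^*$ in order of insertion. Put each on top of the currently lightest of $K$ piles, which start empty. Let $s_t$ be the weight of the lightest pile once all of $S^*_t$ is placed. Let $\theta_t=0$ if $s_t=0$, and otherwise let $\theta_t$ be the least power of two that is at least $s_t$. Then $s_t\le\theta_t\le2s_t\le b_T$. By the greedy rule,
\begin{equation}\label{eq:below}
\text{the items below $i$ in its pile weigh at most $s_{t_i}\le\theta_{t_i}$ in total.}
\end{equation}
In particular, a large item is heavier than all the items below it together.

Obtain $S$ by deleting the $4L+12\le\eps K$ piles that contribute the least profit. This loses at most $\eps\opt$. It frees at least $(4L+12)s_t\ge(2L+6)\theta_t$ units of capacity at time $t$, which proves (a).

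For (b), consider the highest small item of $S_t$ in a pile. It weighs at most $\theta_t$, and by \eqref{eq:below} so does everything below it. For (c), consider the highest large item with $r_i\le t$ in a pile. It weighs at most $\theta_t/K$, and everything below it weighs less. In both cases, sum over the piles.

For (d), let $\rho$ be the scale of the phase, and look at the piles at time $\tau'$. If $\rho=0$, some pile is empty, so each pile has at most one item. Let $\rho>0$. Each item counted in (d) has $w_i>\theta_\tau/K\ge\rho/K$, and more than doubles the weight of its pile. If a pile has $a\ge1$ such items below its top item, then \eqref{eq:below} gives $2^{a-1}\rho/K<\theta_{\tau'}<K^2\rho$, so $a\le3\kappa$. The total number is at most $K(3\kappa+1)\le m$.
\end{proof}

Fix $S$ and $\theta$ as in Lemma \ref{lem:slack}, and let $J_k=[\tau_k,\tau'_k]$ be the $k$-th phase. Fix an order of the large items by non-decreasing insertion time. We would like a large item to expire at time $r_i-1$, but these times are too expensive to store. We round them up.

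Let $\beta=\lceil T^{1/m}\rceil$. Consider the complete $\beta$-ary tree of depth $m$, with leaves $1,\dots,\beta^m$ from left to right. The \emph{end} of a node is the minimum of $T$ and the last leaf in its subtree. A set of nodes is \emph{closed} if it contains the parent of each of its non-root nodes. A set of times is \emph{simple} if all its elements are ends of nodes in one closed set of at most $2m$ nodes.

\begin{lemma}\label{lem:expiry}
Each large item $i$ can be given an \emph{expiry time} $e_i\in[r_i-1,T]$ so that, for every phase $k$, the set
\[
H_k=\{i\text{ large}:\ t_i\le\tau'_k,\ e_i\ge\tau_k\}
\]
has at most $2m$ elements, and $\{e_i:i\in H_k\}$ is simple.
\end{lemma}

\begin{proof}
Process the large items in order. Item $i$ takes the first node $v_i$, on the path from the root to leaf $r_i-1$, that no earlier item has taken. If there is none, $v_i$ is the leaf itself. Let $e_i$ be the end of $v_i$. Each internal node is taken at most once.

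By Lemma \ref{lem:slack}(d), at most $m$ items of $H_k$ have $r_i>\tau_k$. Every other item of $H_k$ has $r_i-1<\tau_k\le e_i$. Its node $v_i$ is therefore an internal node on the path to leaf $\tau_k$, and there are only $m$ such nodes. Hence $|H_k|\le2m$.

If $i\in H_k$ and $v_i$ is not the root, the parent of $v_i$ was taken by an earlier item $j$. Then $t_j\le t_i$ and $e_j\ge e_i$, so $j\in H_k$. Thus $\{v_i:i\in H_k\}$ is closed.
\end{proof}

Next we color the items. By \cite{CW}, one can list in time $(n+N)^{O(1)}$ a family $\mathcal X$ of maps $\chi:[n]\to[N]$ such that any two distinct items get the same color with probability at most $1/N$, for uniformly random $\chi\in\mathcal X$.

Given $\chi$, a large item inserted in phase $k$ is \emph{blocked} if an earlier item of $H_k$ has its color. Let $H'_k$ be the set of unblocked items in $H_k$. A pair $(i,t)$ with $i\in S_t$ and $t\in J_k$ has \emph{type 1} if $i$ is large and $t\le e_i$. Otherwise it has \emph{type 2}, and then $t\ge r_i$. A pair of type 1 is \emph{good} if $i$ is unblocked. A pair of type 2 is \emph{good} if no item of $H_k\setminus\{i\}$ has color $\chi(i)$.

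\begin{lemma}\label{lem:color}
For each $\chi$ and $k$, the items of $H'_k$ have distinct colors. For some $\chi\in\mathcal X$, the sum of $q_{it}$ over the good pairs is at least $(1-\eps)^2\opt$.
\end{lemma}

\begin{proof}
Let $i,j\in H_k$, with $j$ earlier than $i$, and let $i$ be inserted in phase $k'\le k$. Then $t_j\le t_i\le\tau'_{k'}$ and $e_j\ge\tau_k\ge\tau_{k'}$, so $j\in H_{k'}$. Hence $i$ is blocked if $\chi(i)=\chi(j)$. For the second statement, each pair fails to be good with probability at most $2m/N=\eps$. Now take expectations.
\end{proof}

\subsection{A family of relaxations}\label{sec:plans}

We now define the objects over which the algorithm optimizes. They depend on a fixed $\chi\in\mathcal X$, but not on $S$. Let
\[
\Pi=\{0\}\cup\{(1-\eps)^jP:\ 0\le j\le\lceil\eps^{-1}\ln(n/\eps)\rceil\}.
\]
For every $x\in[0,P]$ there is $\pi\in\Pi$ with $(1-\eps)x-\eps P/n\le\pi\le x$.

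\begin{definition}
A \emph{sketch} consists of:
\begin{enumerate}[(i)]
\item an interval of times $J=[\tau,\tau']$;
\item a \emph{scale} $\rho\le b_T$, equal to $0$ or to a power of $K^2$;
\item a \emph{reservation} $R$, which maps a set of at most $2m$ colors onto a simple set of times;
\item a word whose letters are of two kinds. A \emph{bin} $B$ has a capacity $u_B$, which is a power of two with $\rho\le u_B<K^2\rho$. A \emph{request} is a pair $(c,\pi)$, with a color $c$ in the domain of $R$ and a \emph{target} $\pi\in\Pi$.
\end{enumerate}
Each capacity occurs fewer than $4K$ times, and the requests have distinct colors. If $\rho>0$, the first letter is a bin of capacity $\rho$, called the \emph{opening bin}.
\end{definition}

A word has at most $8K\kappa=2m$ bins and at most $2m$ requests. Algorithm \ref{alg:run} \emph{runs} a sketch from an integer \emph{load} $x$, which stands for the capacity already committed. We write $t(x)=\min\{t\in J:b_t\ge x\}$, which is undefined if $x>b_{\tau'}$.

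\begin{algorithm}[ht]
\caption{Running a sketch from load $x$}\label{alg:run}
Process the letters from left to right.
\begin{enumerate}[(a)]
\item For a bin $B$, add $u_B$ to $x$. If it is the first bin of this capacity, also add $Lu_B$.
\item For a request $(c,\pi)$, \emph{select} a lightest item $i$ such that $\chi(i)=c$, $t(x+w_i)$ is defined, and $q_i[t(x+w_i),R(c)]\ge\pi$. Add $w_i$ to $x$. Fail if there is no such item.
\item In both cases, the \emph{run time} of the letter is $t(x)$, for the updated $x$. Fail if it is undefined.
\end{enumerate}
\end{algorithm}

\begin{myclaim}\label{cl:monotone}
Let $x\le x'$. If the run from $x'$ succeeds, so does the run from $x$. Moreover, after each letter, its load and run time are at most those of the run from $x'$.
\end{myclaim}

\begin{proof}
Use induction on the letters. The function $t(\cdot)$ is non-decreasing and $q\ge0$. So an item that qualifies in step (b) at some load also qualifies at every smaller load.
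\end{proof}

A \emph{stage} is a sketch together with a time $t_B$ for each bin $B$. We require that $(t_B)$ be the vector of run times of the bins in a successful run from some load in $\{0,\dots,b_T\}$. We also require $t_B=\tau$ for the opening bin, if there is one.

\begin{lemma}\label{lem:count}
All stages can be listed in time $m^{O(m)}|\I|^{O(1)}$.
\end{lemma}

\begin{proof}
There are at most $T^2$ intervals and $2+\log b_T$ scales. A closed set of nodes can be grown from the root, one child at a time. So there are at most $(2m\beta)^{2m}\le(4m)^{2m}T^2$ closed sets with at most $2m$ nodes. Each gives at most $(2mN+1)^{2m}$ reservations. Given the scale, the number of words is at most
\[
(2\kappa+N|\Pi|+1)^{4m}\le m^{O(m)}(1+\ln n)^{4m}\le m^{O(m)}n,
\]
where we used $x^a\le a!\,e^x$.

Fix a sketch. By Claim \ref{cl:monotone}, the loads with a successful run form an initial segment, on which the vector $(t_B)$ is coordinatewise non-decreasing. Hence $\sum_Bt_B$ is non-decreasing and determines the vector. There are thus at most $2mT+1$ vectors, and binary search on the load finds them all.
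\end{proof}

\begin{definition}
A \emph{plan} is a sequence of stages $1,\dots,M$, with intervals $J_k=[\tau_k,\tau'_k]$, scales $\rho_k$ and reservations $R_k$, such that:
\begin{enumerate}[(P1)]
\item $J_1,\dots,J_M$ partition $[T]$ from left to right, and $\rho_1<\dots<\rho_M$;
\item if $k<M$ and $R_k(c)\ge\tau_{k+1}$, then $R_{k+1}(c)=R_k(c)$, and stage $k+1$ has no request of color $c$.
\end{enumerate}
Run the stages one after another, starting from load $0$ and carrying the load over. The plan is \emph{feasible} if all runs succeed and each bin $B$ has run time at most $t_B$.
\end{definition}

Fix a plan. A color $c$ is \emph{reserved} at time $t\in J_k$ if $R_k(c)$ is defined and at least $t$. Let $\tilde q_{it}=0$ if $\chi(i)$ is reserved at $t$, and $\tilde q_{it}=q_{it}$ otherwise. For $a\le k$, consider the following LP. It has a variable $y_{iB}$ for each bin $B$ of stages $a,\dots,k$ and each item $i$ with $w_i\le u_B$.
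\begin{equation}\label{eq:LP}
\begin{array}{lll}
F(a,k)=&\max&\sum_{i,B}\tilde q_i[t_B,\tau'_k]\,y_{iB}\\[1mm]
&\text{s.t.}&\sum_By_{iB}\le1\quad\forall i,\qquad\sum_iw_iy_{iB}\le u_B\quad\forall B,\qquad y\ge0.
\end{array}
\end{equation}
Note that $F(a,k)$ depends only on stages $a,\dots,k$, and not on the items selected by the requests. The \emph{value} of the plan is $F(1,M)$ plus the sum of the targets of all requests.

\begin{theorem}\label{thr:exists}
For some $\chi\in\mathcal X$, there is a feasible plan of value at least $(1-4\eps)\opt$.
\end{theorem}

\begin{proof}
Take $\chi$ from Lemma \ref{lem:color}. We build one sketch for each phase $k$, with the interval and scale of that phase. Set $R_k(\chi(i))=e_i$ for $i\in H'_k$. This is a reservation by Lemmas \ref{lem:expiry} and \ref{lem:color}. We create the following letters, each with a \emph{nominal time}.
\begin{itemize}
\item Each unblocked large item $i$ gives a request $(\chi(i),\pi_i)$ with nominal time $t_i$. Here $\pi_i$ is $q_i[t_i,e_i]$ rounded down to $\Pi$.
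\item For each power of two $u$, sort the items with $r_i\le T$ and $\theta_{r_i}=u$ by $r_i$. Pour them fractionally into bins of capacity $u$, filling each bin before starting the next. The nominal time of a bin is $r_i$ for the first item $i$ poured into it.
\item Each phase with $\rho_k>0$ gets an additional, empty opening bin with nominal time $\tau_k$.
\end{itemize}
The word of phase $k$ lists the letters with nominal time in $J_k$. They are sorted by nominal time, with the opening bin first.

Apply Lemma \ref{lem:slack}(b),(c) at the last time with threshold $u$. It shows that the items poured into bins of capacity $u$ weigh at most $(2K+2)u$. So capacity $u$ occurs at most $2K+3<4K$ times, and we have obtained sketches. (P1) is clear. For (P2), an item $i\in H'_k$ with $e_i\ge\tau_{k+1}$ also lies in $H'_{k+1}$, where no other item has its color.

\emph{Feasibility.} Define the \emph{nominal load} as in Algorithm \ref{alg:run}, but charging $w_i$ for the request created by item $i$. Consider the letters with nominal time at most $t$. Their bins have capacities that are powers of two not exceeding $\theta_t$, and the sum of all such powers is at most $2\theta_t$. These letters contribute to the nominal load as follows.
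\begin{itemize}
\item The requests contribute at most the weight of the large items of $S_t$.
\item Among the poured bins of a given capacity, all but the last are filled by items with $r_i\le t$. By Lemma \ref{lem:slack}(c), the capacities of the poured bins sum to at most the weight of the small items of $S_t$ plus $4\theta_t$.
\item The capacities of the opening bins sum to at most $2\theta_t$.
\item The additional terms $Lu_B$ sum to at most $2L\theta_t$.
\end{itemize}
The total is at most $w(S_t)+(2L+6)\theta_t\le b_t$.

Now run the sketches from load $0$. By induction on the letters, the load never exceeds the nominal load, and each run time is at most the nominal time. Indeed, at the request created by $i$ we have $x+w_i\le b_{t_i}$. So $i$ itself qualifies in step (b), and the selected item is no heavier. Let $t_B$ be the run time of $B$ in this run. Opening bins get $t_B=\tau_k$, so we have a feasible plan.

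\emph{Value.} The pouring is a feasible solution of the LP $F(1,M)$. It assigns each item with $r_i\le T$ completely, to bins with $t_B\le r_i$. If $(i,t)$ is a good pair of type 2, then $t\ge r_i$. Also, $\chi(i)$ is not reserved at $t$: not by another item because the pair is good, and not by $i$ because the pair has type 2. So $F(1,M)$ is at least the profit of the good pairs of type 2. The targets sum to at least $1-\eps$ times the profit of the good pairs of type 1, minus $\eps P$. The value is therefore at least $(1-\eps)^3\opt-\eps P\ge(1-4\eps)\opt$.
\end{proof}

\subsection{Rounding}\label{sec:round}

\begin{theorem}\label{thr:round}
Given a feasible plan, one can find in time polynomial in $|\I|$ and $1/\eps$ a feasible solution of \eqref{eq:gik} whose profit is at least the value of the plan.
\end{theorem}

We first round the LP. By (P1), all bins of a given capacity $u$ belong to one stage. So there are fewer than $4K$ of them, and we number them in the order of the word. Let $W_{u,j}(y)$ be the total weight that $y$ assigns to the first $j$ of them, with $W_{u,0}(y)=0$.

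\begin{myclaim}\label{cl:round}
One can find in polynomial time a $0/1$ vector $y$, on the variables of $F(1,M)$, that assigns each item at most once, has objective value at least $F(1,M)$, and satisfies $W_{u,j}(y)\le ju+Lu$ for all $u$ and $j$.
\end{myclaim}

\begin{proof}
Add a slack variable for each item, so that the item constraints become equations. Let $y^\circ$ be an optimal solution. For each $u$ we maintain a rooted forest on the indices $j$ of $W_{u,j}$, including $0$. Initially every index is a root. Two roots $j<j'$ with no root between them form a \emph{gap}. For each gap we impose
\[
W_{u,j'}(y)-W_{u,j}(y)=W_{u,j'}(y^\circ)-W_{u,j}(y^\circ).
\]
These equations replace the bin constraints. Different gaps involve disjoint sets of variables.

Repeat the following step. Move to an optimal vertex of the current polytope, and fix all integral variables for good. Suppose there are $f$ fractional variables and $g$ gaps, over all $u$. An item with a fractional variable has at least two. Since we are at a vertex, $f\le g+f/2$, that is, $f\le2g$. If $g=0$, stop: the vertex is integral. Otherwise, choose a gap $(j,j')$ with at most two fractional variables. Make the root of the smaller of its two trees a child of the other root, breaking ties arbitrarily.

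The equations for the new gaps follow from the old ones, so the objective value never decreases. Each step reduces $g$ by one. When $j$ and $j'$ are linked, $W_{u,j'}-W_{u,j}$ still has its original value. Afterwards it changes by at most $2u$, since at most two of its variables are free and their items weigh at most $u$.

At the end, each forest is a tree on at most $4K$ indices. Whenever the depth of an index grows, the size of its tree at least doubles, so the depth is at most $\kappa+2$. Thus $0$ and $j$ are joined by at most $2(\kappa+2)$ links, and
\[
W_{u,j}(y)\le W_{u,j}(y^\circ)+4(\kappa+2)u\le ju+Lu.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thr:round}}]
Run the plan, and take $y$ from Claim \ref{cl:round}. Insert the item selected by each request at the run time of that request. If $y_{iB}=1$, insert $i$ at time $t_B$. An item that receives several times in this way is inserted at the earliest one.

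Fix $t$. Run times are non-decreasing along the concatenation of the words. So the letters with run time at most $t$ form a prefix, and the load after this prefix is at most $b_t$. Every item inserted by time $t$ comes from a letter of the prefix, because the run time of a bin $B$ is at most $t_B$. Each request adds the weight of its item to the load. If the prefix has $j\ge1$ bins of capacity $u$, they add $ju+Lu\ge W_{u,j}(y)$. Hence the solution is feasible.

A request $(c,\pi)$ of stage $k$ that selects item $i$ \emph{claims} the pairs $(i,t)$ with $t$ between its run time and $R_k(c)$. These pairs have profit at least $\pi$. By (P2), color $c$ is reserved at all these times. Also by (P2), a later stage $k'$ can have a request of color $c$ only if $\tau_{k'}>R_k(c)$. So no pair is claimed twice. The objective value of $y$ counts only pairs $(i,t)$ with $\chi(i)$ not reserved at $t$, and counts each at most once. In every claimed or counted pair, item $i$ is in the knapsack at time $t$. The profit is therefore at least the sum of the targets plus $F(1,M)$.
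\end{proof}

\subsection{Optimizing over plans}\label{sec:dp}

It remains to find a good plan, although $F(1,M)$ couples all the stages. Define
\[
g_1=F(1,1),\qquad g_k=F(k-1,k)-F(k-1,k-1)\quad(k\ge2).
\]
These numbers are non-negative, and $g_k$ depends only on stages $k-1$ and $k$.

\begin{theorem}\label{thr:local}
Every plan satisfies $(1-\eps)F(1,M)\le\sum_{k=1}^Mg_k\le F(1,M)$.
\end{theorem}

We compare $g_k$ with $F(1,k)-F(1,k-1)$. They are equal for $k=2$, so fix $k\ge3$. Let $\Aa$ be the set of bins of stages $1,\dots,k-2$. Let $\Mm$ and $\Qq$ be the sets of bins of stages $k-1$ and $k$, respectively. Put $h_i=\tilde q_i[\tau_k,\tau'_k]$.

The dual of \eqref{eq:LP} has variables $v_i,\lambda_B\ge0$ and minimizes $\sum_iv_i+\sum_Bu_B\lambda_B$. In the duals of $F(1,k-1)$ and $F(k-1,k-1)$ we write $z_i=v_i$. In those of $F(1,k)$ and $F(k-1,k)$ we write $z_i=v_i-h_i$. In all four duals, each bin $B\in\Aa\cup\Mm$ that is present then gives the same constraints:
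\begin{equation}\label{eq:dual}
z_i+w_i\lambda_B\ge\tilde q_i[t_B,\tau'_{k-1}]\qquad\text{for all $i$ with }w_i\le u_B.
\end{equation}
Apart from $\lambda\ge0$, the other constraints in the first two duals are $z\ge0$. In the last two they are
\begin{equation}\label{eq:ell}
z_i\ge\ell_i:=\max\big(\{0\}\cup\{\tilde q_i[t_B,\tau'_k]-w_i\lambda_B:\ B\in\Qq,\ w_i\le u_B\}\big)-h_i .
\end{equation}
Note that $\ell_i\le0$, and that $\ell_i$ depends only on the restriction of $\lambda$ to $\Qq$.

\begin{myclaim}\label{cl:upper}
$g_k\le F(1,k)-F(1,k-1)$.
\end{myclaim}

\begin{proof}
Let $(z,\lambda)$ and $(z',\lambda')$ be optimal dual solutions for $F(1,k)$ and $F(k-1,k-1)$. Maxima and minima below are coordinatewise.

For $F(1,k-1)$, use $\max(z,z')$, with $\lambda$ on $\Aa$ and $\min(\lambda,\lambda')$ on $\Mm$. For $F(k-1,k)$, use $\min(z,z')$, with $\max(\lambda,\lambda')$ on $\Mm$ and $\lambda$ on $\Qq$. Both satisfy \eqref{eq:dual}. Moreover, $\max(z,z')\ge0$, and $\min(z,z')\ge\ell$ because $z'\ge0\ge\ell$. So both are feasible. The sum of the two objective values is unchanged, whence
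\[
F(1,k-1)+F(k-1,k)\le F(1,k)+F(k-1,k-1).\qedhere
\]
\end{proof}

Let $B_k$ be the opening bin of stage $k$, which exists since $\rho_k>0$. Let $y^k_i$ be the fraction of item $i$ assigned to $B_k$ in a fixed optimal solution of $F(k-1,k)$. Put $Z_k=\sum_i\tilde q_i[\tau_k,\tau'_k]\,y^k_i$.

\begin{myclaim}\label{cl:lower}
$g_k\ge F(1,k)-F(1,k-1)-\eps Z_k$.
\end{myclaim}

\begin{proof}
Now let $(z,\lambda)$ and $(z',\lambda')$ be optimal dual solutions for $F(k-1,k)$ and $F(1,k-1)$. Put $\alpha=\lambda_{B_k}$. Since $t_{B_k}=\tau_k$, constraint \eqref{eq:ell} gives
\begin{equation}\label{eq:open}
z_i+\alpha w_i\ge0\qquad\text{whenever }w_i\le\rho_k.
\end{equation}
Let $\clip(x)=\min\{\alpha,\max\{0,x\}\}$. For $B\in\Mm$ and $i\in[n]$, define
\[
\gamma_B=\clip(\lambda_B-\lambda'_B),\qquad
\delta_i=\begin{cases}w_i\clip\big((z'_i-z_i)/w_i\big)&\text{if }w_i\le\rho_k,\\ z'_i-z_i&\text{otherwise.}\end{cases}
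\]
For $F(k-1,k-1)$, use $z+\delta$, with $\lambda-\gamma$ on $\Mm$. For $F(1,k)$, use $z'-\delta$, with $\lambda'+\alpha$ on $\Aa$, $\lambda'+\gamma$ on $\Mm$, and $\lambda$ on $\Qq$. We check that both are feasible.

The new bin variables are non-negative, since $\lambda_B-\gamma_B\ge\min\{\lambda_B,\lambda'_B\}$. An item with $w_i>\rho_k$ does not occur in \eqref{eq:dual}. Its two values are just swapped, so its constraints hold. Now let $w_i\le\rho_k$.
\begin{itemize}
\item We have $z_i+\delta_i\ge\min\{z'_i,z_i+\alpha w_i\}\ge0$ by \eqref{eq:open}. We also have $z'_i-\delta_i\ge\min\{z_i,z'_i\}\ge\ell_i$.
\item For $B\in\Aa$, constraint \eqref{eq:dual} holds because $\delta_i\le\alpha w_i$.
\item Let $B\in\Mm$. Since $\clip$ is non-decreasing and $1$-Lipschitz, $\delta_i-w_i\gamma_B$ lies between $0$ and $(z'_i+w_i\lambda'_B)-(z_i+w_i\lambda_B)$. So both new left-hand sides of \eqref{eq:dual} lie between the two old ones, and the constraint holds in both solutions.
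\end{itemize}
The sum of the two objective values grows by $\alpha\sum_{B\in\Aa}u_B$. Hence
\[
F(k-1,k-1)+F(1,k)\le F(k-1,k)+F(1,k-1)+\alpha\textstyle\sum_{B\in\Aa}u_B.
\]
The capacities in $\Aa$ are powers of two smaller than $\rho_{k-1}\le\rho_k/K^2$, and each occurs fewer than $4K$ times. So $\sum_{B\in\Aa}u_B\le4\rho_k/K\le\eps\rho_k$. Finally, complementary slackness in $F(k-1,k)$ gives
\[
\alpha\rho_k=\sum_i\alpha w_iy^k_i\le\sum_i(v_i+\alpha w_i)y^k_i=\sum_ih_iy^k_i=Z_k.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thr:local}}]
Summing Claims \ref{cl:upper} and \ref{cl:lower} over $k$ gives
\[
F(1,M)-\eps\sum_{k\ge3}Z_k\le\sum_kg_k\le F(1,M).
\]
It remains to show that $\sum_{k\ge3}Z_k\le F(1,M)$. For $k=3,\dots,M$ in turn, assign to $B_k$ a fraction $y^k_i$ of each item $i$, or all that is left of $i$ if this is less. This is feasible for $F(1,M)$. At least a fraction $y^k_i$ of item $i$ is assigned to bins with $t_B\le\tau_k$. So the times in $J_k$ contribute at least $Z_k$ to the objective.
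\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thr:main}}]
Fix $\chi\in\mathcal X$, and let $\eta=\eps P/T$. The \emph{score} of a plan is $\sum_k\lfloor(g_k+\pi^k)/\eta\rfloor$, where $\pi^k$ is the sum of the targets in stage $k$. A plan has at most $T$ stages, so Theorem \ref{thr:local} gives
\begin{equation}\label{eq:score}
(1-\eps)\cdot\text{value}-\eps P\ \le\ \eta\cdot\text{score}\ \le\ \text{value}.
\end{equation}
By Theorem \ref{thr:round}, a feasible plan has score at most $\opt/\eta\le nT/\eps$.

We find a feasible plan of maximum score by dynamic programming. A \emph{partial plan} is defined like a plan, except that its intervals cover an initial segment of $[T]$. For each stage $\sigma$ and each integer $s\in[0,nT/\eps]$, we store the least final load of a feasible partial plan that ends with $\sigma$ and has score $s$.

Whether (P1) and (P2) allow a stage $\sigma'$ to follow $\sigma$ depends only on $\sigma$ and $\sigma'$. So does the resulting increase in score, which is non-negative and is computed from two LPs. By Claim \ref{cl:monotone}, if $\sigma'$ runs successfully and meets its times $t_B$ from some load, then it does so from every smaller load, with no larger final load. So keeping only the least load loses nothing, and the table can be filled in increasing order of the last time of $\sigma$. By Lemma \ref{lem:count}, this takes time $m^{O(m)}|\I|^{O(1)}$.

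We do this for every $\chi\in\mathcal X$, and apply Theorem \ref{thr:round} to a feasible plan of largest score. By Theorem \ref{thr:exists} and \eqref{eq:score}, the resulting profit is at least
\[
(1-\eps)(1-4\eps)\opt-\eps P\ge(1-6\eps)\opt.
\]
Since $m\log m=O(\eps^{-1}\log^3(1/\eps))$, the running time is as claimed.
\end{proof}

\section{A lower bound}\label{sec:lower}

In \textsc{Subset Sum} we are given positive integers $d_1,\dots,d_h$ with sum $D$, and an integer $\sigma\in[0,D]$. We ask whether $d(X)=\sigma$ for some $X\subseteq[h]$. Under ETH, this cannot be decided in time $2^{o(h)}$ times a polynomial in the input size \cite{JLL}. We reduce it to \gik\ with an integer optimum of size $O(h)$. The reduction is in the spirit of Lawler's hardness proof for late jobs with deadlines \cite{Lawler}.

\begin{proof}[\textbf{Proof of Theorem \ref{thr:lower}}]
Let $U=2D+1$, $V=3h^2U$, and $u_j=u_{h+j}=V+jU$ for $j\in[h]$. There are $T=2h$ times, with capacities
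\[
b_t=u_1+\dots+u_t+\begin{cases}\sigma&\text{if }t=h,\\ D-\sigma&\text{if }t=2h,\\ D&\text{otherwise.}\end{cases}
\]
For each \emph{index} $j\in[h]$ there are three items. Their profits are given in the form of Observation \ref{obs:q}, and all profits not listed are zero.
\[
\begin{array}{c|ccc}
\text{item}&\text{weight}&q\text{ at time }j&q\text{ at time }h+j\\\hline
A_j&u_j+d_j&1&2\\
B_j&u_j&2&0\\
C_j&u_j-d_j&0&1
\end{array}
\]
Every item weighs at least $V$, and $b_t<(t+1)V$. So $|S_t|\le t$ in every feasible solution. We claim that $\opt\ge4h$ if and only if the \textsc{Subset Sum} instance has a solution.

Suppose $d(X)=\sigma$. For $j\in X$, insert $A_j$ at time $j$ and $C_j$ at time $h+j$. For $j\notin X$, insert $B_j$ at time $j$ and $A_j$ at time $h+j$. The excess of $w(S_t)$ over $u_1+\dots+u_t$ is always at most $D$. It equals $\sigma$ at time $h$, and $D-\sigma$ at time $2h$. So this solution is feasible, and its profit is $4h$.

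Conversely, let $S$ be feasible with profit at least $4h$. The profit of an item is at most the number of sets among $S_h,S_{2h}$ that contain it, plus one if it is some $A_j$. These bounds sum to $|S_h|+|S_{2h}|+h\le4h$, so all of them are tight. This means that:
\begin{itemize}
\item $|S_h|=|S_{2h}\setminus S_h|=h$, and $S_{2h}$ contains every $A_j$;
\item an item of index $j$ in $S_h$ is $A_j$ or $B_j$, and lies in $S_j$;
\item an item of index $j$ in $S_{2h}\setminus S_h$ is $A_j$ or $C_j$, and lies in $S_{h+j}$.
\end{itemize}
Since $|S_t|\le t$, the $l$-th smallest index in $S_h$ is at least $l$, for every $l$. The same holds in $S_{2h}\setminus S_h$. If one of these inequalities were strict, then $w(S_{2h})\ge\sum_tu_t+U-D>b_{2h}$. So each of the two sets has exactly one item of each index.

Let $X=\{j:A_j\in S_h\}$. Then $S_h$ contains $B_j$ for $j\notin X$. The set $S_{2h}\setminus S_h$ consists of $C_j$ for $j\in X$ and $A_j$ for $j\notin X$. The constraint at time $h$ gives $d(X)\le\sigma$, and the one at time $2h$ gives $D-d(X)\le D-\sigma$. Hence $d(X)=\sigma$.

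Profits are integers, so a $(1-\eps)$-approximation with $\eps=1/(4h+1)$ decides whether $\opt\ge4h$. The instance has polynomial size, and the theorem follows.
\end{proof}

\section{Generalizations}\label{sec:ext}

Faenza and Malinovi\'c \cite{FM} extend their PTAS for \iik\ to items with several copies. The same extension holds for Theorem \ref{thr:main}.

\begin{corollary}
Theorem \ref{thr:main} remains true if each item $i$ is available in $d_i$ copies, where $d_i$ is given in binary or is infinite.
\end{corollary}

\begin{proof}
We may assume $d_i\le b_T$, and we use the objective of Observation \ref{obs:q}. Let $c_1<c_2<\dots$ be the distinct integers of the form $\lceil(1+\eps)^j\rceil\le d_i$ with $j\ge0$, and let $c_0=0$. Replace item $i$ by bundles of $c_l-c_{l-1}$ copies, $l\ge1$, each treated as one item. There are $O(\eps^{-1}\log(2d_i))$ bundles. Take any solution and, at each time, round the number of copies of $i$ down to the nearest $c_l$. This gives a feasible solution made of bundles, and loses at most a factor $1+\eps$. Apply Theorem \ref{thr:main} to the bundles and rescale $\eps$.
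\end{proof}

The sequencing formulation of \cite{FSZ} gives a scheduling result.

\begin{corollary}
Consider $n$ jobs with positive integer processing times $w_i$ and non-increasing profit functions $f_i\ge0$ that can be evaluated in polynomial time. Maximizing $\sum_if_i(C_i)$ on one machine, where $C_i$ is the completion time of job $i$, has an EPTAS with the running time of Theorem \ref{thr:main}.
\end{corollary}

\begin{proof}
Let $P=\max_if_i(w_i)\le\opt$, and assume $P>0$. Cap each $f_i$ at $P$, and round it down to a multiple of $\eps P/n$. This loses at most $\eps\opt$. Each rounded function $\bar f_i$ has at most $n/\eps+1$ steps on $\{1,\dots,w([n])\}$, and binary search finds them. Let $b_1<\dots<b_T$ be the right endpoints of all steps, and set $p_{it}=\bar f_i(b_t)$.

A schedule gives a \gik\ solution with the same rounded profit: insert $i$ at the first time $t$ with $b_t\ge C_i$. Conversely, a \gik\ solution gives a schedule of at least the same profit: process the jobs in order of insertion, with the unpacked ones last. Apply Theorem \ref{thr:main} and rescale $\eps$.
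\end{proof}

\appendix
\section{Notation}\label{app:notation}

The set $\{1,\dots,k\}$ is denoted by $[k]$, and intervals of times contain only integers. For a vector $w$ and a set $S$, $w(S)=\sum_{i\in S}w_i$. Empty sums are zero. Powers of $2$ and of $K^2$ have non-negative integer exponents, and $\log$ has base $2$. The notation $\tilde O$ hides polylogarithmic factors in $1/\eps$. The optimal profit is $\opt$, and $|\I|$ is the binary encoding length of the instance. All $T$ capacities are listed in the input, so $n,T\le|\I|$.

\end{document}
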